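\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{restateA}{Theorem~\ref{thm:inversion}}
\newtheorem*{restateB}{Theorem~\ref{thm:main}}
\newtheorem*{restateC}{Theorem~\ref{thm:closed}}
\newtheorem*{restateD}{Theorem~\ref{thm:analytic}}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\cs}{2^{\omega}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\lex}{\le_{\mathrm{lex}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\heading}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ex}{ex}

\begin{document}

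\title{Three Questions about Relativized Halting Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega_U^A$ be the halting probability of a universal prefix-free machine $U$ with oracle $A$. We show that $\Omega_U^A$ computes the halting problem only if it is left-c.e. In particular it never computes $\emptyset''$, which answers a question of Downey, Hirschfeldt, Miller, and Nies. We also settle two of their questions about the range of the operator $A\mapsto\Omega_U^A$: for one choice of $U$ the range is closed, and for another it is not Borel.
\end{abstract}

\section{Introduction}

An oracle machine $M$ is \emph{prefix-free} if, for every $A\in\cs$, no string in the domain of $M^A$ is a proper prefix of another. Such a machine $U$ is \emph{universal} if for every prefix-free oracle machine $M$ there is a string $\rho$ with $U^A(\rho p)=M^A(p)$ for all $A$ and $p$. Its halting probability with oracle $A$ is
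\[
\Omega_U^A=\sum_{U^A(p)\downarrow}2^{-|p|},
\]
and the map $\Omega_U\colon A\mapsto\Omega_U^A$ is called an \emph{Omega operator}. These operators were studied in depth by Downey, Hirschfeldt, Miller, and Nies~\cite{DHMN}.

A real is \emph{$A$-left-c.e.} if it is the limit of a non-decreasing $A$-computable sequence of rationals. Random will always mean Martin-L\"of random, $\mu$ is Lebesgue measure, and reals are compared under Turing reducibility through their binary expansions; see~\cite{DH} for background. The work of Chaitin~\cite{Chaitin}, Solovay~\cite{Solovay}, Calude, Hertling, Khoussainov, and Wang~\cite{CHKW}, and Ku\v cera and Slaman~\cite{KS} relativizes as follows.

\begin{theorem}[see \cite{DHMN}]\label{thm:char}
For $A\in\cs$ and $X\in(0,1)$, the following are equivalent.
\begin{itemize}
\item[(a)] $X$ is $A$-left-c.e.\ and $A$-random.
\item[(b)] $X=\Omega_U^A$ for some universal machine $U$.
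\end{itemize}
If they hold, then $\varepsilon X+\gamma$ is $A$-random for every rational $\varepsilon>0$ and every $A$-left-c.e.\ real $\gamma$.
\end{theorem}

We call $X$ a \emph{relativized Omega number} if it satisfies these conditions for some $A$.

\begin{remark*}
The notation $\Omega^A$ is sometimes used for $\sum_\sigma 2^{-K^A(\sigma)}$, where $K^A$ is prefix-free complexity relative to $A$. This is the sum of a universal $A$-left-c.e.\ semi-measure, so it satisfies~(a) by the relativization of~\cite{CHKW}. Our results on relativized Omega numbers therefore cover both definitions.
\end{remark*}

\subsection{Omega numbers above the halting problem}

Every random left-c.e.\ real has the Turing degree of $\emptyset'$. Relativizing gives $A\oplus\Omega_U^A\equiv_T A'$, but this says little about what $\Omega_U^A$ computes without the help of $A$. In fact $\Omega_U^A$ rarely computes even $A$, as the first part of the following theorem shows.

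\begin{theorem}\label{thm:ktriv}
Let $B\in\cs$.
\begin{itemize}
\item[(a)] \textup{(Hirschfeldt, Nies, and Stephan \cite{HNS})} If some $B$-random real computes $B$, then $B$ is $K$-trivial.
\item[(b)] \textup{(Downey, Hirschfeldt, Miller, and Nies \cite{DHMN})} If $B$ is $K$-trivial, then $\Omega_U^B$ is left-c.e.\ for every universal $U$.
\end{itemize}
\end{theorem}

This leaves room for $\Omega_U^A$ to compute other complicated sets. Downey, Hirschfeldt, Miller, and Nies asked whether there is an $A$ with $\Omega^A\ge_T\emptyset''$, and the question was recently posed again by Yu~\cite[Problem 6]{Problems}. The closest result that we know of is due to Yu and Zhao~\cite[Proposition 7]{Problems}: for every $Z$ there is an $A$ with $\Omega^A\oplus\emptyset'\ge_T Z$. We show that the answer is negative, and that the obstruction already appears at $\emptyset'$.

\begin{theorem}\label{thm:main}
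A relativized Omega number computes $\emptyset'$ if and only if it is left-c.e. In particular, there are no $U$ and $A$ with $\Omega_U^A\ge_T\emptyset''$.
\end{theorem}

We deduce this from an inversion theorem, which lets us exchange an arbitrary oracle for a simple one.

\begin{theorem}\label{thm:inversion}
If $X$ is a relativized Omega number, then there is a $B\le_T X\oplus\emptyset'$ such that $X$ is $B$-left-c.e.\ and $B$-random.
\end{theorem}

When $X$ is 2-random (that is, $\emptyset'$-random), such a $B$ was obtained in~\cite{DHMN} from the difference of $X$ and Chaitin's $\Omega$. But no 2-random real computes $\emptyset'$, so that case does not bear on the question.

Our proof has some resemblance to an argument of Bienvenu, Csima, and Harrison-Trainor~\cite{BCH}, who showed that one cannot pass uniformly from a random left-c.e.\ real to an optimal machine with that halting probability. They keep the real under construction random by making it track a rational affine image of a fixed random real. A requirement may have to replace that image, but its replacements are paid for by \emph{incremental} stages, at which a bounded quantity grows by an amount fixed in advance. We run many approximations side by side, one for each candidate oracle, and also count incremental stages.

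\subsection{The range of an Omega operator}

The range of $\Omega_U$ is an analytic set. It is shown in~\cite{DHMN} that any point of its closure which it omits is 2-random, and that for some $U$ the range is not closed. Two questions were left open there. Does the range fail to be closed for every $U$? Is there any nontrivial upper bound on its complexity? Both answers are negative.

\begin{theorem}\label{thm:closed}
There is a universal machine $U$ such that $\ran\Omega_U$ is closed, and indeed is a $\Pi^0_1(\emptyset')$ set.
\end{theorem}

\begin{theorem}\label{thm:analytic}
There is a universal machine $U$ such that $\ran\Omega_U$ is complete analytic, and hence not Borel.
\end{theorem}

The range in Theorem~\ref{thm:closed} is $\Pi^0_2$, and it cannot be lightface $\Sigma^0_2$. A nonempty bounded $\Sigma^0_2$ set contains a right-c.e.\ real, namely the maximum of a $\Pi^0_1$ subset. If such a real is $A$-left-c.e., then it is $A$-computable and so not $A$-random.

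Theorem~\ref{thm:closed} is again proved by counting incremental stages. Theorem~\ref{thm:analytic} uses a strategy that has a parallel in~\cite{BCH}: first limit the measure that the opponent is able to spend, and then present a target which costs more than that.

\section{Omega Numbers above the Halting Problem}

For the rest of the paper fix a universal machine $V$. For a binary string $\sigma$, let $w(\sigma)$ be the sum of $2^{-|p|}$ over all $p$ with $|p|<|\sigma|$ such that $V^\sigma(p)$ halts within $|\sigma|$ steps, consulting only $\sigma$. Thus $w$ is computable, takes rational values in $[0,1)$, and vanishes on the empty string. For every $A$, the sequence $w(A\uh s)$ is non-decreasing with limit $\Omega_V^A$.

\subsection{Recovering an oracle from a halting probability}

\begin{restateA}
If $X$ is a relativized Omega number, then there is a $B\le_T X\oplus\emptyset'$ such that $X$ is $B$-left-c.e.\ and $B$-random.
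\end{restateA}

\begin{proof}
Let $X\in(0,1)$ be $A$-left-c.e.\ and $A$-random. We may assume that $X$ is not left-c.e., since otherwise $B=\emptyset$ works. We will write $X$ as $\varepsilon\Omega_V^B$ plus a $B$-left-c.e.\ real, for a small rational $\varepsilon>0$.

Here is the plan. For each $\varepsilon$ we give a computable construction, which looks at neither $X$ nor $A$. At stage $s$ it has a set $L_s$ of \emph{candidates}, which are binary strings of length $s$. Each candidate $\sigma$ has a rational \emph{offset} $o(\sigma)$, a rational \emph{bonus} $b(\sigma)$, and a \emph{score}
\[
S(\sigma)=\varepsilon w(\sigma)+b(\sigma).
\]
It represents the real $o(\sigma)+S(\sigma)$. As long as we extend $\sigma$ by zeros, the offset and bonus stay fixed, so this real tracks a rational translate of $\varepsilon\Omega_V$. Say that $\tau$ \emph{dominates} $\sigma$ if $o(\tau)\le o(\sigma)$ and $S(\tau)\ge S(\sigma)$. Dominated candidates will be discarded.

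List the rationals in $(0,1]$ computably and without repetition as $d_0,d_1,\ldots$. We meet the requirements
\[
R_i:\ \text{some candidate with offset $d_i$, extended by zeros, is never discarded.}
\]
When $R_i$ is injured it starts again with a new candidate, and the bonus makes each new start incremental. The candidates will be ordered lexicographically in the same way as the reals they represent, and this is what allows $X\oplus\emptyset'$ to find its own branch. The oracle $A$ is used only to show that this branch reaches $X$.

\heading{Construction.}

\heading{Stage $0$.} The only candidate is the empty string, with offset and bonus $0$.

\heading{Stage $s+1$, where $s=\langle i,n\rangle$.} For each $\sigma\in L_s$, form $\sigma0$, with the same offset and bonus as $\sigma$. If no member of $L_s$ has offset $d_i$, then $R_i$ \emph{acts}: take the $\sigma\in L_s$ with the largest offset below $d_i$, and also form $\sigma1$, with
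\[
o(\sigma1)=d_i,\qquad b(\sigma1)=b(\sigma)+\varepsilon2^{-i-1}.
\]
Among the strings just formed, discard each one whose score is less than or equal to the score of a lexicographically earlier one. The others make up $L_{s+1}$.

\heading{End construction.}

\heading{Verification.} The string $0^s$ is always in $L_s$ and has offset $0$, so $R_i$ can act when it needs to. Every prefix of a candidate was a candidate. For rational $d\in[0,1]$ let
\[
G_s(d)=\max\{S(\sigma):\sigma\in L_s,\ o(\sigma)\le d\}.
\]

\begin{claim}\label{cl:order}
In lexicographic order, the members of $L_s$ have strictly increasing offsets and strictly increasing scores. Every string formed at stage $s+1$, and every member of $L_s$, is dominated by a member of $L_{s+1}$. All scores lie in $[0,2\varepsilon)$.
\end{claim}

\begin{proof}
We use induction on $s$. If $\sigma1$ is formed, its offset lies strictly between that of $\sigma$ and that of the next member of $L_s$, if there is one. So the strings formed at stage $s+1$ are ordered by offset, and after discarding they are also ordered by score. A discarded string is dominated by the first string of maximal score among those preceding it, and that string is retained. Also $\sigma0$ dominates $\sigma$.

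Along a branch, the offset increases strictly whenever a bonus is awarded. So each $R_i$ contributes at most once to any bonus, and $b\le\varepsilon$. Since $w<1$, we get $S<2\varepsilon$.
\end{proof}

It follows that $G_s(d)$ is non-decreasing in both $s$ and $d$. Let $G(d)=\lim_sG_s(d)$, which is left-c.e.\ uniformly in $d$. For real $y\in(0,1]$ let $G(y^-)=\sup_{d<y}G(d)$.

\begin{claim}\label{cl:perm}
For each rational $d\in(0,1]$ there is a $P_d\in\cs$ such that $P_d\uh s\in L_s$ for all $s$, and $o(P_d\uh s)=d$ for all large $s$. The sequence $P_d$ is $\emptyset'$-computable uniformly in $d$. If $d<d'$ then $P_d\lex P_{d'}$.
\end{claim}

\begin{proof}
Let $d=d_i$. If $R_i$ acts at stage $s+1$ using $\sigma$, then $S(\sigma)=G_s(d)$ by Claim~\ref{cl:order}, and so
\[
G_{s+1}(d)\ge S(\sigma1)\ge G_s(d)+\varepsilon2^{-i-1}.
\]
Since $G_s(d)<2\varepsilon$, this happens only finitely often. After the last such stage, a candidate with offset $d$ can only arise by appending $0$ to another one. Since $R_i$ is considered infinitely often and does not act again, there is a candidate $\sigma$ with offset $d$ such that every $\sigma0^n$ is a candidate. The oracle $\emptyset'$ can find such a $\sigma$, and we set $P_d=\sigma0^\omega$. The last assertion follows from Claim~\ref{cl:order}.
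\end{proof}

Note that $S(P_d\uh s)=G_s(d)$ for all large $s$.

\begin{claim}\label{cl:nogap}
There is a choice of $\varepsilon$ for which $X=y+G(y^-)$, where $y=\sup\{d:d+G(d)<X\}$ and $0<y<1$.
\end{claim}

\begin{proof}
Let $(X_s)$ be a strictly increasing $A$-computable sequence of positive rationals with limit $X$. Put
\[
\gamma_s=\max_{\sigma\in L_s}\ \min\{S(\sigma),\,X_s-o(\sigma)\}.
\]
By Claim~\ref{cl:order}, $(\gamma_s)$ is a non-decreasing sequence in $[0,2\varepsilon)$. Let $\gamma$ be its limit. Define
\[
Z_0=0,\qquad Z_{s+1}=\max\{Z_s,X_s\}+2(\gamma_{s+1}-\gamma_s),
\]
and let $\cT_\varepsilon$ be the union of the open intervals $(\max\{Z_s,X_s\},\,Z_{s+1})$. This set is $A$-c.e.\ uniformly in $\varepsilon$ and has measure at most $4\varepsilon$. As $X$ is $A$-random, we can fix $\varepsilon<X/2$ with $X\notin\cT_\varepsilon$.

Since $0\le G\le2\varepsilon<X$, we have $0<y\le X<1$. Clearly $y+G(y^-)\le X$. Suppose that the inequality is strict.

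For every rational $d\in(y,1]$ we have $G(d)\ge X-d$. Looking at the candidates $P_d\uh s$ gives $\gamma\ge\min\{G(d),X-d\}=X-d$. Therefore
\[
\gamma\ge X-y.
\]
Now take $s$ with $X_s\ge y+G(y^-)$, and let $\sigma\in L_s$. If $o(\sigma)<y$, then $S(\sigma)\le G(y^-)\le X_s-y$. If $o(\sigma)\ge y$, then $X_s-o(\sigma)\le X_s-y$. Therefore
\[
\gamma_s\le X_s-y.
\]
Together these give $\gamma-\gamma_s\ge X-X_s>0$, and so $\sup_tZ_t\ge X_s+2(\gamma-\gamma_s)>X$. Choose $t$ with $Z_t\le X<Z_{t+1}$. Since $X$ is irrational and $X_t<X$, it lies in the $t$-th interval of $\cT_\varepsilon$, a contradiction.
\end{proof}

Fix this $\varepsilon$ and $y$.

\begin{claim}\label{cl:y}
The real $y$ is not left-c.e., and $y\le_TX\oplus\emptyset'$.
\end{claim}

\begin{proof}
If $y$ were left-c.e., then so would be $G(y^-)=\sup_s\sup_{d<y}G_s(d)$, and hence $X$. In particular $y$ is irrational, so a rational $d\in(0,1]$ is below $y$ exactly when $d+G(d)<X$. The real $d+G(d)$ is left-c.e.\ uniformly in $d$. Thus it is uniformly $\emptyset'$-computable and differs from $X$, and $X\oplus\emptyset'$ can decide which of the two is larger.
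\end{proof}

\begin{claim}\label{cl:local}
For each $s$ there are rationals $d<y<d'$ with $P_d\uh s=P_{d'}\uh s$.
\end{claim}

\begin{proof}
The map $d\mapsto P_d\uh s$ is lexicographically non-decreasing and has finite range. So it takes a constant value $\sigma$ for all $d<y$ close enough to $y$. Suppose that the claim fails, so that $P_{d'}\uh s$ is strictly after $\sigma$ for every $d'>y$. We show that
\[
y=\sup\{o(\tau):\ t\ge s,\ \tau\in L_t,\ \tau\uh s\lex\sigma\}.
\]
The candidates $P_d\uh t$ with $d<y$ show that the supremum is at least $y$. Suppose that $\tau\in L_t$ is in the indicated set and $o(\tau)=d'>y$. The candidate $P_{d'}\uh t$ has offset at most $d'$, so $P_{d'}\uh t\lex\tau$ by Claim~\ref{cl:order}. Then $P_{d'}\uh s\lex\sigma$, contrary to our assumption.

The displayed equation makes $y$ left-c.e., contradicting Claim~\ref{cl:y}.
\end{proof}

Let $B\uh s$ be the common value in Claim~\ref{cl:local}. It equals $P_e\uh s$ for all rationals $e$ close enough to $y$, so these strings define a sequence $B$. Searching for $d$ and $d'$ shows that $B\le_Ty\oplus\emptyset'\le_TX\oplus\emptyset'$.

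Fix a rational $d\in(0,y)$. For each $s$ we have $B\uh s=P_e\uh s$ for some $e\in(d,y)$. Hence $B\uh s\in L_s$, its offset is below $y$, and $P_d\uh s\lex B\uh s$. By Claim~\ref{cl:order}, for all large $s$,
\[
d\le o(B\uh s)<y\qquad\text{and}\qquad G_s(d)\le S(B\uh s)\le G(y^-).
\]
Since $d$ was arbitrary, $o(B\uh s)+S(B\uh s)$ converges to $y+G(y^-)=X$. In other words,
\[
X=\varepsilon\Omega_V^B+\lim_s\big(o(B\uh s)+b(B\uh s)\big).
\]
The last sequence is non-decreasing and $B$-computable. So $X$ is $B$-left-c.e., and it is $B$-random by Theorem~\ref{thm:char}.
\end{proof}

\subsection{Turing complete Omega numbers are left-c.e.}

\begin{restateB}
A relativized Omega number computes $\emptyset'$ if and only if it is left-c.e. In particular, there are no $U$ and $A$ with $\Omega_U^A\ge_T\emptyset''$.
\end{restateB}

\begin{proof}
Let $X$ be a relativized Omega number. If $X$ is left-c.e., then, being random, it has the degree of $\emptyset'$. Conversely, suppose that $X\ge_T\emptyset'$ and take $B$ from Theorem~\ref{thm:inversion}. Then $B\le_TX$ and $X$ is $B$-random, so $B$ is $K$-trivial by Theorem~\ref{thm:ktriv}(a). By Theorem~\ref{thm:char}, $X=\Omega_U^B$ for some universal $U$. So $X$ is left-c.e.\ by Theorem~\ref{thm:ktriv}(b). Finally, no left-c.e.\ real computes $\emptyset''$.
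\end{proof}

An oracle $A$ is \emph{low for $\Omega$} if Chaitin's $\Omega$ is $A$-random. By~\cite{DHMN}, this holds exactly when $\Omega_U^A$ is left-c.e.\ for some universal $U$. Stephan~\cite{Stephan} showed that a random real has PA degree exactly when it computes $\emptyset'$. Theorem~\ref{thm:main} thus gives the following.

\begin{corollary}
An oracle $A$ is low for $\Omega$ if and only if $\Omega_U^A\ge_T\emptyset'$ for some universal $U$. A relativized Omega number has PA degree if and only if it is left-c.e.
\end{corollary}

\section{Ranges of Omega Operators}

Call $\theta\colon\cs\to[0,\infty)$ \emph{lower semicomputable} if $\theta(A)$ is $A$-left-c.e.\ uniformly in $A$. Both of our machines will come from the following standard observation.

\begin{lemma}\label{lem:machine}
If $\theta$ is lower semicomputable and $\theta\le2^c-1$, then there is a universal $U$ with $\Omega_U^A=2^{-c}(\Omega_V^A+\theta(A))$ for all $A$.
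\end{lemma}

\begin{proof}
Set $U^A(1^cp)=V^A(p)$. Approximate $\theta(A)$ by dyadic rationals $0=\theta_0\le\theta_1\le\cdots$. Split each interval $[2^{-c}\theta_s,2^{-c}\theta_{s+1})$ into finitely many dyadic intervals, and let $U^A$ halt on the corresponding strings. These strings are incomparable with one another and with $1^c$.
\end{proof}

\subsection{An operator with closed range}

\begin{restateC}
There is a universal machine $U$ such that $\ran\Omega_U$ is closed, and indeed is a $\Pi^0_1(\emptyset')$ set.
\end{restateC}

\begin{proof}
\setcounter{claim}{0}
We assign to strings non-decreasing \emph{positions}, whose limit along $A$ is a value $F(A)$. If $F(A_k)\to X$ and $A_k\to A$, we may have $F(A)<X$, because the $A_k$ may pass some rational $q<X$ later and later. To repair this, we move each string to a place that is also reached by a specially chosen string. We arrange that the chosen strings pass $q$ in only finitely many ways. Unlike in Section~2, no string may be discarded.

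Let $\ell_0=0$ and $\ell_{s+1}=2\ell_s+1$. \emph{Level $s$} is the set of strings of length $\ell_s$. List the positive rationals computably as $q_0,q_1,\ldots$. Each $\sigma$ on level $s$ gets a rational position $x(\sigma)$ and a finite set $C(\sigma)$ of \emph{credits}, such that $q_i\le x(\sigma)$ whenever $i\in C(\sigma)$. Its score is
\[
S(\sigma)=w(\sigma)+\sum_{i\in C(\sigma)}2^{-i-1}<2.
\]
Writing $r^+=\max\{r,0\}$, define
\[
g_s(z)=\max_{\sigma\text{ on level }s}\big[S(\sigma)-(x(\sigma)-z)^+\big].
\]
Each $g_s$ is non-decreasing, $1$-Lipschitz, and less than $2$.

\heading{Construction.}

\heading{Stage $0$.} The empty string has position $0$ and no credits.

\heading{Stage $s+1$.} For each $\tau$ on level $s$, let $\tau^*$ be the first string on level $s$ that attains the maximum in $g_s(x(\tau))$. Put $y(\tau)=\max\{x(\tau),x(\tau^*)\}$.

A string on level $s+1$ has the form $\rho=\sigma a\tau$, with $\sigma,\tau$ on level $s$ and $a\in\{0,1\}$. If $a=1$ and $\sigma=\tau^*$, set
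\[
\bar x(\rho)=y(\tau),\qquad C(\rho)=C(\sigma)\cup\{i\le s:q_i\le y(\tau)\}.
\]
Otherwise set $\bar x(\rho)=y(\sigma)$ and $C(\rho)=C(\sigma)$. In both cases $\bar x(\rho)\ge x(\sigma)$, and we let
\[
x(\rho)=\bar x(\rho)+w(\rho)-w(\sigma).
\]

\heading{End construction.}

\heading{Verification.} By the choice of $\tau^*$ we have $g_s(x(\tau))=S(\tau^*)-(y(\tau)-x(\tau))$. Also $g_s(y(\tau))\ge S(\tau^*)$ and $g_s(x(\tau))\ge S(\tau)$. As $g_s$ is $1$-Lipschitz, it follows that
\begin{equation}\label{eq:leader}
g_s(y(\tau))=S(\tau^*)=g_s(x(\tau))+y(\tau)-x(\tau)\ge S(\tau)+y(\tau)-x(\tau).
\end{equation}

\begin{claim}\label{cl:mono}
We have $g_{s+1}\ge g_s$. If a string gains the credit $i$ at stage $s+1$, then $g_{s+1}(y(\tau))\ge g_s(y(\tau))+2^{-i-1}$ for some $\tau$ on level $s$.
\end{claim}

\begin{proof}
Let $\tau$ be on level $s$, let $\rho=\tau^*1\tau$, and let $\beta=\sum_{j\in C(\rho)\setminus C(\tau^*)}2^{-j-1}$. The amount $w(\rho)-w(\tau^*)$ is added to both the score and the position of $\rho$. So for all $z$,
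\[
g_{s+1}(z)\ge S(\tau^*)+\beta-(y(\tau)-z)^+\ge S(\tau)+\beta-(x(\tau)-z)^+,
\]
where the second inequality uses~\eqref{eq:leader}. Maximizing over $\tau$ gives $g_{s+1}\ge g_s$. Only strings of the form $\tau^*1\tau$ gain credits, so taking $z=y(\tau)$ in the first inequality gives the second assertion.
\end{proof}

\begin{claim}\label{cl:bound}
For $\sigma$ on level $s$ we have $x(\sigma)\le S(\sigma)+g_s(x(\sigma))<4$.
\end{claim}

\begin{proof}
This holds on level $0$. Assume it on level $s$. Then \eqref{eq:leader} gives $y(\tau)\le S(\tau)+g_s(y(\tau))$ for every $\tau$ on that level. Let $\rho$ on level $s+1$ extend $\sigma$ on level $s$. We have $\bar x(\rho)=y(\tau)$ for some $\tau$ with $\sigma=\tau$ or $\sigma=\tau^*$, and in either case $S(\tau)\le S(\sigma)$. Hence
\[
x(\rho)\le S(\sigma)+w(\rho)-w(\sigma)+g_s(\bar x(\rho))\le S(\rho)+g_{s+1}(x(\rho)).\qedhere
\]
\end{proof}

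\begin{claim}\label{cl:finite}
For each $i$, there are only finitely many stages at which some string gains the credit~$i$.
\end{claim}

\begin{proof}
Let $\delta=2^{-i-1}$. At such a stage $s+1$, Claim~\ref{cl:mono} shows that $g_{s+1}-g_s\ge\delta/2$ on an interval $[y(\tau),y(\tau)+\delta/2]$. By Claim~\ref{cl:bound} this interval lies in $[0,5]$. So $\int_0^5g_s$ grows by at least $\delta^2/4$. This integral is non-decreasing in $s$ and stays in $[0,10]$.
\end{proof}

Let $F(A)=\lim_sx(A\uh\ell_s)$. Then
\[
F(A)-\Omega_V^A=\sum_s\big(\bar x(A\uh\ell_{s+1})-x(A\uh\ell_s)\big)
\]
is lower semicomputable and at most $4$. By Lemma~\ref{lem:machine}, $F/8$ is an Omega operator.

Let $Y_s=\{y(\tau):\tau\text{ on level }s\}$, and let $Y$ be the set of reals each of whose neighborhoods meets $Y_s$ for infinitely many $s$. The complement of $Y$ is the union of the rational open intervals that meet only finitely many $Y_s$. This is a $\Sigma^0_2$ property of the interval, so $Y$ is $\Pi^0_1(\emptyset')$. It remains to show that $\ran F=Y$.

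Since $F(A)=\lim_s\bar x(A\uh\ell_{s+1})$, we have $\ran F\subseteq Y$. Conversely, let $X\in Y$. Choose strings $\tau_k$, on levels tending to infinity, with $y(\tau_k)\to X$. Put $\rho_k=\tau_k^*1\tau_k$. Passing to a subsequence, we may assume that the $\rho_k$ converge to some $A\in\cs$. For each $s$ and all large $k$ we have $x(A\uh\ell_s)\le\bar x(\rho_k)=y(\tau_k)$, so $F(A)\le X$.

Now let $q_i<X$, and let $s$ be a stage after which the credit $i$ is never gained. For large $k$ we have $i\in C(\rho_k)$, and hence $i\in C(\rho_k\uh\ell_s)=C(A\uh\ell_s)$. Thus $F(A)\ge q_i$. It follows that $F(A)=X$.
\end{proof}

\subsection{Prescribing part of the range}

We need three lemmas before proving Theorem~\ref{thm:analytic}. An \emph{oracle test} is a family $(\cT_j^A)$ of open subsets of $\mathbb R$, c.e.\ uniformly in $j$ and $A$, with $\mu(\cT_j^A)\le2^{-j}$ for all $A$. List all oracle tests effectively as $(\cT_{e,j}^A)$, and let
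\[
\cU_k^A=\bigcup_e\ \bigcup_{j>k+e+1}\cT_{e,j}^A.
\]
This is an oracle test. For every oracle test $\cT$ and every $k$, all large enough $j$ satisfy $\cT_j^A\subseteq\cU_k^A$ for all $A$. Functions used as oracles are identified with their graphs.

The first lemma uses the pacing argument of Ku\v cera and Slaman~\cite{KS}.

\begin{lemma}\label{lem:restrict}
Let $\cC\subseteq\cs$ be $\Pi^0_2$, let $\alpha\colon\cs\to[0,2]$ be lower semicomputable, and suppose that for some $i$ we have $\alpha(B)\notin\cU_i^B$ for all $B\in\cC$. Then there are a universal $U$ and rationals $a>0$ and $b$ such that, for every $X\in[0,2]$ which is not left-c.e.,
\[
aX+b\in\ran\Omega_U\iff X\in\alpha(\cC).
\]
\end{lemma}

\begin{proof}
Write $\cC=\{B:\forall n\,\exists r\,R(n,B\uh r)\}$ with $R$ computable, and let $r_n$ be the least witness for $n$. Put
\[
\Psi(B)=0^{r_0}1B(0)\,0^{r_1}1B(1)\cdots,
\]
continuing with zeros forever if some $r_n$ does not exist. Then $\Psi$ is total computable, so $\ran\Psi$ is a $\Pi^0_1$ class. Any sequence can be parsed in this format, and we say that it \emph{displays} the bits found in the places of $B(0),B(1),\ldots$.

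Uniformly in $B$, take rational approximations $\alpha_0<\alpha_1<\cdots$ to $\alpha(B)$ and $0=\eta_0\le\eta_1\le\cdots$ to $\Omega_V^{\Psi(B)}$. Given $j$, put $N=2^{j+1}$ and $t_0=0$. Once $t_n$ is defined, enumerate
\[
\big(\alpha_{t_n},\ \alpha_{t_n}+(\eta_{n+1}-\eta_n+2^{-n-1})/N\big)
\]
into $\cT_j^B$, and search for $t_{n+1}>t_n$ with $\alpha_{t_{n+1}}>\alpha_{t_n}+(\eta_{n+1}-\eta_n)/N$. This defines an oracle test. Fix $j$ with $\cT_j^B\subseteq\cU_i^B$ for all $B$. If $B\in\cC$, then every search succeeds, and $N\alpha_{t_n}-\eta_n$ increases to $N\alpha(B)-\Omega_V^{\Psi(B)}$.

For $A\notin\ran\Psi$ let $\theta(A)=2N+2$. For other $A$, let $\theta(A)$ be the supremum of $0$ and those numbers $N\alpha_{t_n}-\eta_n+1$ that can be computed from the bits displayed by $A$. These numbers are at most $2N+1$, so $\theta$ is lower semicomputable. There are three possibilities for $F(A)=\Omega_V^A+\theta(A)$.
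\begin{itemize}
\item If $A=\Psi(B)$ with $B\in\cC$, then $F(A)=N\alpha(B)+1$.
\item If $A=\Psi(B)$ with $B\notin\cC$, then $A$ is computable and $F(A)$ is left-c.e.
\item If $A\notin\ran\Psi$, then $F(A)>2N+1$.
\end{itemize}
Now apply Lemma~\ref{lem:machine}, and take $a=2^{-c}N$ and $b=2^{-c}$.
\end{proof}

The second lemma is a form of Friedberg's jump inversion~\cite{Friedberg}.

\begin{lemma}\label{lem:jump}
Let $\cA\subseteq\omega^\omega$ be the set of paths through a $\emptyset''$-computable tree. There are a $\Pi^0_2$ class $\cD\subseteq\cs$ and a bijection $u\mapsto D_u$ from $\cA$ to $\cD$ such that $u\le_TD_u\oplus\emptyset'$ and $D_u'\le_Tu\oplus\emptyset'$, uniformly in $u$.
\end{lemma}

\begin{proof}
The tree is $\Pi^0_2(\emptyset')$, so we can write $\cA=\{u:\forall n\,\exists t\,R(u\uh(n+1),t)\}$ with $R\le_T\emptyset'$. For $u\in\cA$ let $\hat u(n)=\langle u(n),t_n\rangle$, where $t_n$ is the least witness for $n$. The functions $\hat u$ are the paths through a $\emptyset'$-computable tree $\hat T$.

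Define binary strings $\xi(\tau)$ for $\tau\in\omega^{<\omega}$, starting from $\xi(\langle\rangle)=\langle\rangle$. Let $\xi(\tau k)$ be the first extension of $\xi(\tau)0^k1$ found to force $|\tau|$ into the jump, or $\xi(\tau)0^k1$ itself if there is none. Put $D_u=\bigcup_n\xi(\hat u\uh n)$. Then $u\oplus\emptyset'$ computes $D_u'$.

Given any $D$, the oracle $\emptyset'$ can try to decode it: after $\xi(\tau)$, read $0^k1$, and check that $\xi(\tau k)\prec D$ and $\tau k\in\hat T$. This recovers $u$ from $D_u$. Moreover, $D$ is some $D_u$ exactly when it has infinitely many ones and no check fails, which is a $\Pi^0_2$ condition.
\end{proof}

The third lemma makes uniform the argument of~\cite{DHMN} that 2-random reals are relativized Omega numbers, together with the case of van Lambalgen's theorem on which it rests.

\begin{lemma}\label{lem:transfer}
Let $\cA$ be as in Lemma~\ref{lem:jump}. Let $\cV^u\supseteq\cU_4^{u\oplus\emptyset'}$ be open sets, c.e.\ in $u\oplus\emptyset'$ uniformly in $u$. Then there are a universal $U$ and rationals $a>0$ and $b$ such that, for every $X\in[1/2,1]$ which is not left-c.e.,
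\[
aX+b\in\ran\Omega_U\iff(\exists u\in\cA)\ X\notin\cV^u.
\]
\end{lemma}

\begin{proof}
Let $\beta^D$ be the least point of $[0,1/2]\setminus\cU_2^D$, and put $\alpha(D\oplus Y)=0.Y+\beta^D$. This is lower semicomputable. By Fubini's theorem, the sets
\[
\big\{z\in\mathbb R:\ \mu\{Y:0.Y+z\in\cU_{2j}^{D\oplus Y}\}>2^{-j}\big\}
\]
form an oracle test with oracle $D$. So for all large $j$ and all $D$, the real $\beta^D$ avoids the $j$-th set. This means that
\[
\mathcal E_j^D=\{Y:\alpha(D\oplus Y)\in\cU_{2j}^{D\oplus Y}\}
\]
has measure at most $2^{-j}$.

The jump $D'$ computes $\beta^D$. It can therefore enumerate $\mathcal E_j^D$ as a disjoint union of cylinders, and cover $\{\alpha(D\oplus Y):Y\in\mathcal E_j^D\}$ by open intervals of total length at most $2^{-j+1}$. For $D=D_u$ this can be done uniformly from $u\oplus\emptyset'$. Truncating the enumerations on other oracles and shifting the index gives an oracle test. So we can fix a large $j$ such that
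\begin{equation}\label{eq:cover}
\alpha(D_u\oplus Y)\in\cU_4^{u\oplus\emptyset'}\qquad\text{for all }u\in\cA\text{ and }Y\in\mathcal E_j^{D_u}.
\end{equation}

Let $\cC$ consist of all $B=D_u\oplus Y$ with $u\in\cA$ and $\alpha(B)\notin\cV^u\cup\cU_{2j}^B$. For a rational interval, being enumerated into this union is a $\Sigma^0_2$ property of $B$, since $u\le_TD_u\oplus\emptyset'$ uniformly. Not containing $\alpha(B)$ is a $\Pi^0_2$ property of $B$. Hence $\cC$ is $\Pi^0_2$.

Every member of $\alpha(\cC)$ avoids some $\cV^u$ with $u\in\cA$. Conversely, let $u\in\cA$ and $X\in[1/2,1]\setminus\cV^u$. Choose $Y$ with $0.Y=X-\beta^{D_u}$. By~\eqref{eq:cover}, $Y\notin\mathcal E_j^{D_u}$. Thus $D_u\oplus Y\in\cC$ and $X\in\alpha(\cC)$. Lemma~\ref{lem:restrict} completes the proof.
\end{proof}

\subsection{An operator whose range is not Borel}

\begin{restateD}
There is a universal machine $U$ such that $\ran\Omega_U$ is complete analytic, and hence not Borel.
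\end{restateD}

\begin{proof}
\setcounter{claim}{0}
The set of trees $T\subseteq\omega^{<\omega}$ with an infinite path is complete analytic~\cite{Kechris}. By Lemma~\ref{lem:transfer}, it is enough to find $\cA$ and $\cV^u$ as in that lemma, and a continuous map $T\mapsto X_T$ into the reals of $[1/2,1]$ that are not left-c.e., such that
\begin{equation}\label{eq:goal}
T\text{ has a path}\iff(\exists u\in\cA)\ X_T\notin\cV^u.
\end{equation}

A sequence $u\in\cA$ will carry \emph{labels}, meant to bound a path through $T$. It will also carry \emph{holes}, which are small sets added to $\cV^u$ to rule out unwanted labels. The opponent is the test $\cU_4^{u\oplus\emptyset'}$. Before each label we extend $u$ until the opponent has almost nothing left to spend, much as in Harrington's method for controlling the jumps of paths through a tree~\cite{Harrington}. Such an extension may contain holes that we did not choose, so we charge for them.

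Let each number $n$ code a pair $\langle E(n),m\rangle$, where $E(n)$ is a finite union of rational open intervals and $m\in\omega$. For $\lambda\in\omega^{<\omega}$, let $\cU^\lambda$ be the part of $\cU_4^{u\oplus\emptyset'}$ enumerated in $|\lambda|$ steps, consulting only the prefix $\lambda$ of $u$. Put
\[
c(\lambda)=\sum_{i<|\lambda|}\mu(E(\lambda(i))),\qquad
\cV^\lambda=\cU^\lambda\cup\bigcup_{i<|\lambda|}E(\lambda(i)),\qquad
\cV^u=\bigcup_n\cV^{u\uh n}.
\]
Define powers of two by $p_0=1/4$ and
\[
\delta_k=p_k/32,\qquad h_k=2^{-2k-1}\delta_k,\qquad p_{k+1}=p_kh_k/2.
\]
Let $\Theta_k(\lambda)=\mu(\cU^\lambda)-2^kc(\lambda)$. Given a string $\rho$, keep passing to the first extension that raises $\Theta_k$ by more than $\delta_k$, as long as there is one. Since $\Theta_k\le1$, this process stops. The final string $\lambda=\ex(\rho,k)$ is computable from $\emptyset''$ and satisfies
\begin{equation}\label{eq:ex}
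\Theta_k(\lambda)\ge\Theta_k(\rho),\qquad\Theta_k(\lambda')\le\Theta_k(\lambda)+\delta_k\quad\text{for all }\lambda'\succeq\lambda.
\end{equation}

List $\omega^{<\omega}$ computably so that each string comes after its proper prefixes, and let $k(s)$ be the index of $s$. For each $s\in\omega^{<\omega}$ we define a string $\lambda_s$, a hole $E_s$, and an open set $O_s$. We write $\cV_s$ for $\cV^{\lambda_s}$. For each $z\in2^k$ we define a compact set $P(z)$ of measure at least $p_k$.

\heading{Construction.}

\medskip
Let $\lambda_{\langle\rangle}=\ex(\langle\rangle,0)$ and $P(\langle\rangle)=[1/2,1]\setminus(\cV_{\langle\rangle}\cup\cU_4^{\emptyset'})$. By~\eqref{eq:ex}, $c(\lambda_{\langle\rangle})\le\mu(\cU^{\lambda_{\langle\rangle}})\le1/16$. So $\mu(P(\langle\rangle))\ge p_0$. No left-c.e.\ real lies in $P(\langle\rangle)$, since all such reals lie in $\cU_4^{\emptyset'}$.

\heading{Step $k$.} Let $s$ be the string with $k(s)=k$. The string $\lambda_s$ is already defined. Cut $[0,1]$ into closed intervals of length $h_k$. For each $z\in2^k$, let $I_z$ be the first of them with $\mu(P(z)\cap I_z)\ge p_kh_k$. Let $E_s$ be the union of the open intervals concentric with the $I_z$ and twice as long. Thus $\mu(E_s)\le2^{-k}\delta_k$. For every $m$, set
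\[
\lambda_{sm}=\ex\big(\lambda_s{}^\frown\langle E_s,m\rangle,\ k(sm)\big).
\]
Take $O_s$ from Claim~\ref{cl:fatou} below. Since $\mu(O_s)\le p_k/2$, there is a first interval $J_z$ of the same grid with $\mu((P(z)\setminus O_s)\cap J_z)\ge p_{k+1}$. Put
\[
P(z0)=P(z)\cap I_z,\qquad P(z1)=(P(z)\setminus O_s)\cap J_z.
\]

\heading{End construction.}

\heading{Verification.}

\begin{claim}\label{cl:fatou}
At step $k$ we can define an open set $O_s$ of measure at most $9\delta_k$ such that every real outside $\cV_s\cup O_s$ lies outside $\cV_{sm}$ for infinitely many $m$.
\end{claim}

\begin{proof}
Fix $m$ and put
\[
\rho=\lambda_s{}^\frown\langle E_s,m\rangle,\qquad
v=\mu(\cU^{\lambda_{sm}})-\mu(\cU^{\lambda_s}),\qquad
e=c(\lambda_{sm})-c(\rho).
\]
Since $k(sm)\ge k+1$, the first part of~\eqref{eq:ex} for $\lambda_{sm}$ gives $v\ge2^{k+1}e$. The second part for $\lambda_s$ gives
\[
v\le\delta_k+2^k(\mu(E_s)+e)\le2\delta_k+v/2.
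\]
Hence $v\le4\delta_k$ and $e\le2\delta_k$. It follows that $\mu(\cV_{sm}\setminus\cV_s)\le v+e+\mu(E_s)\le7\delta_k$.

Let $N_m$ be the first finite union of rational open intervals that contains $\cV_{sm}\setminus\cV_s$ and has measure at most $8\delta_k$. Let $r_i\ge i$ be least such that $\bigcap_{i\le m\le r_i}N_m$ exceeds $\bigcap_{m\ge i}N_m$ in measure by at most $2^{-i-1}\delta_k$. Put
\[
O_s=\bigcup_i\ \bigcap_{i\le m\le r_i}N_m.
\]
The sets $\bigcap_{m\ge i}N_m$ increase with $i$ and have measure at most $8\delta_k$, so $\mu(O_s)\le9\delta_k$. A real outside $O_s$ avoids infinitely many $N_m$.
\end{proof}

The set $O_s$ is defined from the finite data $s,\lambda_s,E_s$ by an arithmetical formula independent of $s$. The measures compared at each step are those of finite Boolean combinations of such sets, of $P(\langle\rangle)$, and of rational intervals. So a single $\emptyset^{(n)}$ can carry out the whole recursion, and $s\mapsto E_s$ is arithmetical.

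Every arithmetical function is computable from the unique path through some computable subtree of $\omega^{<\omega}$ (see~\cite[Chapter II]{Sacks}). Fix such a tree $T^*$, its path $f^*$, and a functional $\Phi$ with $\Phi^{f^*}(s)=E_s$ for all $s$. For $f\in\omega^\omega$ let $u_f=\bigcup_n\lambda_{f\uh n}$. With inequalities between sequences read pointwise, put
\[
\cA=\{u_f:f\ge f^*\}.
\]

\begin{claim}
$\cA$ is the set of paths through a $\emptyset''$-computable tree.
\end{claim}

\begin{proof}
Using $\emptyset''$, decode a sequence $u$ as follows. First check that $\lambda_{\langle\rangle}\prec u$. Having reached a prefix $\lambda$ with labels $f\uh n$, read the next entry of $u$ as $\langle H_n,f(n)\rangle$. Then check that $\ex(\lambda^\frown\langle H_n,f(n)\rangle,k(f\uh(n+1)))$ is a prefix of $u$, and continue from that string.

For each $n$, check also that there is a $\tau\in T^*$ of length $n$ with $\tau\le f\uh n$ such that, for no $i<n$, does $\Phi^\tau(f\uh i)$ converge within $n$ steps to a value other than $H_i$. By K\"onig's lemma, these additional checks all succeed exactly when $f\ge f^*$ and $H_i=E_{f\uh i}$ for all $i$. So $u\in\cA$ if and only if no check fails, and a failure is detected from $\emptyset''$ and a finite prefix of $u$.
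\end{proof}

Given a tree $T$, define $Z\in\cs$ by setting $Z(k(s))=1$ if and only if there is a $t\in T$ with $|t|=|s|$ and $t\le s$. Let $X_T$ be the unique point of $\bigcap_kP(Z\uh k)$. The map $T\mapsto X_T$ is continuous, and $X_T\in P(\langle\rangle)$. By construction,
\[
Z(k(s))=0\ \Rightarrow\ X_T\in E_s,\qquad\qquad Z(k(s))=1\ \Rightarrow\ X_T\notin O_s.
\]

It remains to check~\eqref{eq:goal}. Suppose that $T$ has a path $g$. We choose $f$ recursively with $f\ge g$, $f\ge f^*$, and $X_T\notin\cV_{f\uh n}$ for all $n$. We have $X_T\notin\cV_{\langle\rangle}$ to begin with. Given $s=f\uh n$, the node $g\uh n$ shows that $Z(k(s))=1$, so $X_T\notin\cV_s\cup O_s$. By Claim~\ref{cl:fatou} there are arbitrarily large choices of $f(n)$ that keep $X_T$ outside $\cV_{f\uh(n+1)}$. In the end $u_f\in\cA$ and $X_T\notin\cV^{u_f}$.

Conversely, suppose that $X_T\notin\cV^{u_f}$. For each $n$ we have $E_{f\uh n}\subseteq\cV^{u_f}$, so $Z(k(f\uh n))=1$. Thus $T$ has nodes of every length that are bounded by $f$, and it has a path by K\"onig's lemma.
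\end{proof}

\begin{thebibliography}{DHMN05}

\bibitem[B$^+$25]{Problems}
George Barmpalias, Nikolay Bazhenov, Chi Tat Chong, Wei Dai, Su Gao, Jun Le Goh, Jialiang He, Keng Meng Ng, Andr\'e Nies, Theodore Slaman, Riley Thornton, Wei Wang, Jing Yu, and Liang Yu.
\newblock Open problems in computability theory and descriptive set theory.
\newblock arXiv:2507.03972, 2025.

\bibitem[BCH21]{BCH}
Laurent Bienvenu, Barbara F. Csima, and Matthew Harrison-Trainor.
\newblock Some questions of uniformity in algorithmic randomness.
\newblock {\em J. Symbolic Logic}, 86, 2021. arXiv:2111.01472.

\bibitem[Cha75]{Chaitin}
Gregory J. Chaitin.
\newblock A theory of program size formally identical to information theory.
\newblock {\em J. Assoc. Comput. Mach.}, 22:329--340, 1975.

\bibitem[CHKW01]{CHKW}
Cristian S. Calude, Peter H. Hertling, Bakhadyr Khoussainov, and Yongge Wang.
\newblock Recursively enumerable reals and Chaitin $\Omega$ numbers.
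\newblock {\em Theoret. Comput. Sci.}, 255:125--149, 2001.

\bibitem[DH10]{DH}
Rod Downey and Denis Hirschfeldt.
\newblock {\em Algorithmic Randomness and Complexity}.
\newblock Springer, 2010.

\bibitem[DHMN05]{DHMN}
Rod Downey, Denis R. Hirschfeldt, Joseph S. Miller, and Andr\'e Nies.
\newblock Relativizing Chaitin's halting probability.
\newblock {\em J. Math. Log.}, 5(2):167--192, 2005.

\bibitem[Fri57]{Friedberg}
Richard Friedberg.
\newblock A criterion for completeness of degrees of unsolvability.
\newblock {\em J. Symbolic Logic}, 22:159--160, 1957.

\bibitem[Har76]{Harrington}
Leo Harrington.
\newblock McLaughlin's conjecture.
\newblock Handwritten notes, 1976.

\bibitem[HNS07]{HNS}
Denis R. Hirschfeldt, Andr\'e Nies, and Frank Stephan.
\newblock Using random sets as oracles.
\newblock {\em J. London Math. Soc.}, 75:610--622, 2007.

\bibitem[Kec95]{Kechris}
Alexander S. Kechris.
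\newblock {\em Classical Descriptive Set Theory}.
\newblock Springer, 1995.

\bibitem[KS01]{KS}
Anton\'{\i}n Ku\v cera and Theodore A. Slaman.
\newblock Randomness and recursive enumerability.
\newblock {\em SIAM J. Comput.}, 31:199--211, 2001.

\bibitem[Sac90]{Sacks}
Gerald E. Sacks.
\newblock {\em Higher Recursion Theory}.
\newblock Springer, 1990.

\bibitem[Sol75]{Solovay}
Robert M. Solovay.
\newblock Handwritten manuscript related to Chaitin's work.
\newblock IBM Thomas J. Watson Research Center, 1975.

\bibitem[Ste06]{Stephan}
Frank Stephan.
\newblock Martin-L\"of random and PA-complete sets.
\newblock In {\em Logic Colloquium '02}, volume 27 of {\em Lecture Notes in Logic}, pages 342--348, 2006.

\end{thebibliography}

\end{document}
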